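\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\newcommand{\N}{\mathbb{N}}
\newcommand{\del}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}
  {\list{}{\leftmargin10pt\topsep0pt}\item[]\begin{proof}}
  {\end{proof}\endlist}

\begin{document}
\title{Intertwining connectivities by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider two pairs of disjoint sets in a matroid, with connectivities $k$ and $l$. Among sufficiently many further elements there is one that can be deleted or contracted without changing either connectivity. This was shown by Huynh and van Zwam for representable matroids, and by Chen and Whittle in general. We give a short proof from the rank axioms. For $k,l\geq 1$ it shows that at most $2kl-k-l$ elements fail, which is the sharp bound conjectured by Chen and Whittle.

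We also give a short proof of the companion result, on preserving a connectivity and a minor over a finite field.
\end{abstract}

\section{Introduction}

Let $M$ be a matroid with ground set $E$. Its \emph{connectivity function} is $\lambda_M(X):=\rk_M(X)+\rk_M(E-X)-\rk(M)$, and two disjoint sets $S,T\subseteq E$ have \emph{connectivity}
\[
  \kappa_M(S,T):=\min\{\lambda_M(X): S\subseteq X\subseteq E-T\}.
\]
Tutte \cite{Tut65} showed that each element outside $S\cup T$ can be deleted or contracted without changing this number. The following theorem, conjectured by Geelen, deals with two pairs at once.

\begin{theorem}\label{thm:main}
For some function $c:\N^2\to\N$ the following holds. Let $(Q,R)$ and $(S,T)$ be pairs of disjoint sets in a matroid $M$, with $\kappa_M(Q,R)=k$ and $\kappa_M(S,T)=l$. Then every set $F\subseteq E-(Q\cup R\cup S\cup T)$ with $|F|\geq c(k,l)$ contains an element $e$ such that, for some $M'\in\{M\del e,\,M/e\}$,
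\[
  \kappa_{M'}(Q,R)=k\quad\text{and}\quad\kappa_{M'}(S,T)=l.
\]
\end{theorem}

The main result of Huynh and van Zwam \cite[Theorem 5.2]{HZ14} is this statement, with $c(k,l)=4^{k+l}$, for intersection-closed classes of matroids, such as the representable ones. Chen and Whittle \cite{CW14} extended it to all matroids, with $c(k,l)=(2l+1)2^{2k+1}$. They noted that the $(k+1)\times(l+1)$ grid has $2kl-k-l$ edges that cannot be removed, and conjectured that this is the worst case \cite[Conjecture 1.2]{CW14}. We know of no later improvement, and the exponential bound is still the one used in \cite{LC26}. For an analogue for vertex-minors, see \cite{LO21}.

The proof in \cite{CW14} relies on Tutte's theorem, on two results from \cite{HZ14}, and on a lemma from \cite{GGW07} that reduces to the case $|S|=|T|=l$. It repeatedly halves a nested sequence of separations, and then passes through a sequence of minors to undo the reduction. Our proof needs no reduction and no iteration, and assumes only the basic properties of the rank function. We label each element that cannot be removed by two integers from $\{0,\ldots,k+l-1\}$, and show that no label occurs twice. A closer look at the possible labels proves the conjecture of Chen and Whittle.

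Over a finite field, one of the two connectivities can be replaced by a minor. This is \cite[Theorem 1.2]{HZ14}, which we reprove with the following constant.

\begin{theorem}\label{thm:minor}
Let $N$ be an $n$-element minor of a $\GF(q)$-representable matroid $M$, and let $S,T$ be disjoint sets with $\kappa_M(S,T)=k$. If $F:=E-(S\cup T\cup E(N))$ has at least $(n+1)q^{4k^2}$ elements, then there are $e\in F$ and $M'\in\{M\del e,\,M/e\}$ such that $\kappa_{M'}(S,T)=k$ and $M'$ has $N$ as a minor.
\end{theorem}

Several ingredients are borrowed. The nested separations of Theorem \ref{thm:nested} are those of \cite[Theorem 3.4]{HZ14}, although we obtain them differently. Chen and Whittle already use such separations for both pairs, together with the fact that an element that cannot be removed behaves in opposite ways for the two pairs. The lemmas of Sections \ref{sec:prelim} and \ref{sec:tutte} are standard uncrossing arguments (cf.\ \cite[Section 8.5]{Oxl11}). What is new is the labelling. The way we use it recalls Seidenberg's proof \cite{Sei59} of the Erd\H{o}s--Szekeres theorem. For Theorem \ref{thm:minor} we keep the strategy of \cite{HZ14} and only shorten its execution.

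Section \ref{sec:prelim} sets up notation and proves two short lemmas. Section \ref{sec:tutte} constructs the nested separations, and recovers Tutte's theorem on the way. Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:minor}, which is not needed for that proof, treats Theorem \ref{thm:minor}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a matroid on a finite set $E$, and we omit the subscript $M$. We write $X+e$ for $X\cup\{e\}$, and allow partitions to have empty parts. The function $\lambda$ is nonnegative, symmetric, and submodular; that is, $\lambda(X)=\lambda(E-X)\geq0$ and $\lambda(X\cap Y)+\lambda(X\cup Y)\leq\lambda(X)+\lambda(Y)$. Consequently,
\begin{equation}\label{eq:subadd}
  \lambda(X\cap Y),\ \lambda(X\cup Y),\ \lambda(X-Y)\ \leq\ \lambda(X)+\lambda(Y).
\end{equation}

For $e\in E$ and a partition $(A,B)$ of $E-e$, the definitions give
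\begin{align}
  \lambda(A+e)-\lambda(A)
    &=[\rk(A+e)-\rk(A)]-[\rk(B+e)-\rk(B)],\label{eq:add}\\
  \lambda(A)-\lambda_{M/e}(A)
    &=\rk(\{e\})-[\rk(A+e)-\rk(A)],\label{eq:con}\\
  \lambda(A)-\lambda_{M\del e}(A)
    &=[\rk(B+e)-\rk(B)]-[\rk(E)-\rk(E-e)].\label{eq:del}
\end{align}
Each of \eqref{eq:con} and \eqref{eq:del} equals $0$ or $1$. In particular, removing an element never increases a connectivity.

We say that $(A,B)$ has \emph{guts type} if $e\in\cl(A)\cap\cl(B)$, and \emph{coguts type} if $e\notin\cl(A)\cup\cl(B)$. By \eqref{eq:add}, it has one of these types exactly when $\lambda(A+e)=\lambda(A)$.

\begin{lemma}\label{lem:corner}
If $(A,B)$ and $(C,D)$ are partitions of $E-e$, one of guts type and one of coguts type, then $\lambda((A\cap C)+e)=\lambda(A\cap C)+1$.
\end{lemma}

\begin{proof}
The coguts partition gives $e\notin\cl(A\cap C)$, and the guts partition gives $e\in\cl(B\cup D)$. Apply \eqref{eq:add} to $(A\cap C,B\cup D)$.
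\end{proof}

For disjoint $S,T\subseteq E$, call a set $A$ \emph{$(S,T)$-tight} if $S\subseteq A\subseteq E-T$ and $\lambda(A)=\kappa(S,T)$.

\begin{lemma}\label{lem:tight}
Let $A$ be $(S,T)$-tight, and let $X\subseteq E-T$. Then $\lambda(A\cap X)\leq\lambda(X)$. If $X$ is also $(S,T)$-tight, then so are $A\cap X$ and $A\cup X$.
\end{lemma}

\begin{proof}
Since $S\subseteq A\cup X\subseteq E-T$, we have $\lambda(A\cup X)\geq\lambda(A)$, and submodularity gives the first statement. If $X$ is tight, then $\lambda(A\cap X)$ and $\lambda(A\cup X)$ are both at least $\kappa(S,T)$, and their sum is at most $2\kappa(S,T)$.
\end{proof}

\section{Tutte's Linking Theorem and nested separations}\label{sec:tutte}

In this section we fix disjoint sets $S,T\subseteq E$, and ``tight'' means $(S,T)$-tight.

\begin{definition}
Let $e\in E-(S\cup T)$. As in \cite{HZ14}, we call $e$ \emph{deletable} if $\kappa_{M\del e}(S,T)=\kappa(S,T)$, \emph{contractible} if $\kappa_{M/e}(S,T)=\kappa(S,T)$, and \emph{flexible} if it is both. An \emph{$(S,T)$-split at $e$} is a partition $(A,B)$ of $E-e$ such that $A$ and $A+e$ are both tight.
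\end{definition}

Every split has guts type or coguts type. Moreover, if $(A,B)$ is an $(S,T)$-split at $e$, then $(B,A)$ is a $(T,S)$-split at $e$ of the same type.

\begin{lemma}\label{lem:split}
Let $e\in E-(S\cup T)$.
\begin{enumerate}
  \item If $e$ is not contractible, then some split at $e$ has guts type. If $e$ is not deletable, then some split at $e$ has coguts type.
  \item All splits at $e$ have the same type.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $e$ is not contractible. Choose a partition $(A,B)$ of $E-e$ with $S\subseteq A$, $T\subseteq B$, and $\lambda_{M/e}(A)<\kappa(S,T)$. As $\lambda(A)\geq\kappa(S,T)$, equation \eqref{eq:con} forces $\lambda(A)=\kappa(S,T)$ and $e\in\cl(A)$. Symmetrically, $\lambda(B)=\kappa(S,T)$ and $e\in\cl(B)$. Since $\lambda(B)=\lambda(A+e)$, we have a split of guts type. If $e$ is not deletable, the same argument with \eqref{eq:del} gives a split of coguts type.

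If $(A,B)$ and $(C,D)$ are splits at $e$, then $A\cap C$ and $(A\cap C)+e$ are both tight, by Lemma \ref{lem:tight}. So, by Lemma \ref{lem:corner}, the types cannot differ.
\end{proof}

Tutte's Linking Theorem is an immediate consequence.

\begin{theorem}[Tutte \cite{Tut65}]\label{thm:tutte}
Each element of $E-(S\cup T)$ is deletable or contractible.
\end{theorem}

Next we show that splits can be chosen so that they are nested.

\begin{theorem}\label{thm:nested}
Let $\mathcal A$ be a maximal chain of tight sets. Every non-flexible element $e\in E-(S\cup T)$ has a split $(A_e,B_e)$ with $A_e,\,A_e+e\in\mathcal A$. Hence, for distinct non-flexible elements $e$ and $f$, either $A_e+e\subseteq A_f$ or $A_f+f\subseteq A_e$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:split} there is a split $(A,B)$ at $e$. By Lemma \ref{lem:tight} there are a smallest and a largest tight set, and both belong to $\mathcal A$. The first avoids $e$ and the second contains it, so $\mathcal A$ has consecutive members $X\subset Y$ with $e\in Y-X$. The sets $X\cup(A\cap Y)$ and $X\cup((A+e)\cap Y)$ are tight, lie between $X$ and $Y$, and differ in exactly the element $e$. By maximality of $\mathcal A$ they are $X$ and $Y$. Take $A_e:=X$.
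\end{proof}

\section{Proof of the result for two connectivities}\label{sec:main}

Here is Theorem \ref{thm:main} again, now with the best possible constant.

\begin{theorem}\label{thm:sharp}
Theorem \ref{thm:main} holds with $c(k,l):=\max\{1,\ 2kl-k-l+1\}$.
\end{theorem}

The grid explains the idea. There, the two chains of separations sweep from left to right and from top to bottom. At each interior edge they cut the grid into four corners, and the connectivities of two adjacent corners tell us which edge it is. The same turns out to be true in every matroid.

\begin{proof}
Suppose that no element of $F$ is as required. Then each $e\in F$ is non-deletable for one of the pairs $(Q,R)$ and $(S,T)$, and non-contractible for one of them. By Theorem \ref{thm:tutte}, these are different pairs. Apply Theorem \ref{thm:nested} to each pair, to get nested $(Q,R)$-splits $(A_e,B_e)$ and nested $(S,T)$-splits $(C_e,D_e)$ for $e\in F$. By Lemma \ref{lem:split}, the two splits at $e$ have different types. Define
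\[
  x_e:=\lambda(A_e\cap C_e),\qquad y_e:=\lambda(A_e\cap D_e).
\]
Lemma \ref{lem:corner} gives
\begin{equation}\label{eq:plus}
  \lambda\bigl((A_e+e)\cap(C_e+e)\bigr)=x_e+1,\qquad
  \lambda\bigl((A_e+e)\cap(D_e+e)\bigr)=y_e+1.
\end{equation}

\begin{claim}\label{cl:distinct}
If $e,f\in F$ are distinct, then $(x_e,y_e)\neq(x_f,y_f)$.
\end{claim}

\begin{subproof}
We may assume that $A_e+e\subseteq A_f$. Suppose first that $C_e+e\subseteq C_f$. The set $X:=A_f\cap C_f$ avoids $R\cup T$ and contains $(A_e+e)\cap(C_e+e)$. Applying Lemma \ref{lem:tight} once for each pair, we find
\[
  x_e+1=\lambda\bigl((A_e+e)\cap(C_e+e)\cap X\bigr)
  \leq\lambda\bigl((C_e+e)\cap X\bigr)\leq\lambda(X)=x_f.
\]
Otherwise $C_f+f\subseteq C_e$, that is, $D_e+e\subseteq D_f$. The same argument, with $(T,S)$ in place of $(S,T)$, then gives $y_e+1\leq y_f$.
\end{subproof}

By \eqref{eq:subadd} and \eqref{eq:plus} we have $0\leq x_e,y_e<k+l$. Hence $|F|\leq(k+l)^2$. \emph{This already proves Theorem \ref{thm:main}}, with $c(k,l)=(k+l)^2+1\leq4^{k+l}$. The rest of the proof only sharpens the constant.

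\begin{claim}\label{cl:range}
Each $e\in F$ satisfies $|x_e-y_e|\leq k-1$ and $k\leq x_e+y_e\leq k+2l-2$.
\end{claim}

\begin{subproof}
We drop the subscripts, and use \eqref{eq:subadd} and \eqref{eq:plus}. From $(A\cap C)+e=(A+e)-(A\cap D)$ we get $x+1\leq k+y$, and symmetrically $y+1\leq k+x$. From $A=(A\cap C)\cup(A\cap D)$ we get $k\leq x+y$. Finally, let $U:=(A+e)\cup(C+e)$. Submodularity gives $x+1+\lambda(U)\leq k+l$, and $(A\cap D)+e=U\cap(D+e)$ gives $y+1\leq\lambda(U)+l$. Add these two inequalities.
\end{subproof}

As $F$ is nonempty, Claim \ref{cl:range} shows that $k,l\geq1$. It also shows that the integers
\[
  u_e:=x_e-y_e+k-1\qquad\text{and}\qquad v_e:=x_e+y_e-k
\]
lie in $\{0,\ldots,2k-2\}$ and $\{0,\ldots,2l-2\}$, respectively. Their sum is odd, so there are at most $k(l-1)+(k-1)l$ possibilities for $(u_e,v_e)$. This pair determines $(x_e,y_e)$, so Claim \ref{cl:distinct} gives $|F|\leq 2kl-k-l<c(k,l)$, a contradiction.
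\end{proof}

\section{Proof of the result for finite fields}\label{sec:minor}

As in \cite{HZ14}, we look for a repetition along a chain of separations. It suffices to record a single subspace at each step.

\begin{proof}[Proof of Theorem \ref{thm:minor}]
Suppose that no element of $F$ is as required, and write $N=M/C\del D$. Then no element of $F\cap C$ is contractible, and no element of $F\cap D$ is deletable. Take a maximal chain of $(S,T)$-tight sets. By Theorem \ref{thm:nested}, each element of $F$ is added in a step of its own, and every other step adds a nonempty subset of $E(N)$. So, with $t:=q^{4k^2}$, there are $t$ consecutive steps that add elements $e_1,\ldots,e_t$ of $F$. Let $A_0$ be the set preceding these steps, and for $0\leq i\leq t$ put
\[
  I_i:=\{e_1,\ldots,e_i\},\qquad A_i:=A_0\cup I_i,\qquad B_i:=E-A_i.
\]

Fix a representation of $M$ over $\GF(q)$, and write $\spn{X}$ for the span of the vectors labelled by $X$. Let $Z:=\spn{A_0\cup B_t}$ and $Y_i:=\spn{D\cap(I_t-I_i)}$. By Lemma \ref{lem:split}, we have $e_h\notin\cl(A_{h-1})$ if $e_h\in D$, and $e_h\in\cl(B_h)$ if $e_h\in C$. These two facts give, respectively,
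\begin{equation}\label{eq:Y}
  \spn{A_i}\cap Y_i=\{0\}\qquad\text{and}\qquad\spn{B_i}=\spn{B_t}+Y_i.
\end{equation}

For $0\leq i\leq t$, define $U_i:=Z\cap(\spn{C\cap I_i}+Y_i)$. This is a subspace of $Z\cap\spn{I_t}$, a space of dimension $\lambda(A_t-A_0)\leq2k$. Each such subspace is spanned by a list of $2k$ vectors, so there are at most $t$ of them. Hence $U_i=U_j$ for some $i<j$. With $K:=C\cap I_j$ and $K':=(C\cap I_i)\cup(D\cap(I_j-I_i))$, this says that
\[
  Z\cap(\spn{K}+Y_j)=Z\cap(\spn{K'}+Y_j).
\]

By \eqref{eq:Y} we have $\spn{E-I_j}=Z+Y_j$. We claim that $\spn{K}$ and $\spn{K'}$ have the same intersection with this space. Let $p=z+y$, where $p\in\spn{K}$, $z\in Z$, and $y\in Y_j$. By the displayed equality, $p'=z+y'$ for some $p'\in\spn{K'}$ and $y'\in Y_j$. Then $p-p'\in\spn{A_j}\cap Y_j=\{0\}$, so $p\in\spn{K'}$. The reverse inclusion is symmetric.

It follows that $M/K\del(I_j-K)=M/K'\del(I_j-K')$. This matroid has $N$ as a minor, and $e_j$ belongs to exactly one of $K$ and $K'$. So $N$ is a minor of both $M\del e_j$ and $M/e_j$. By Theorem \ref{thm:tutte}, one of them preserves $\kappa(S,T)$, a contradiction.
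\end{proof}

The constant displayed in Theorem 4.2 of the 2013 preprint of \cite{HZ14} does not involve $k$, but some dependence on $k$ is necessary. In the $(k+1)\times3$ grid, let $S$ and $T$ be the long sides, and let $N$ be a minor on the four edges of the short sides that retains the connectivity between those sides. By the example of \cite{CW14}, none of the $3k-2$ interior edges can be removed.

\begin{thebibliography}{9}

\bibitem{CW14}
R.~Chen and G.~Whittle.
Intertwining connectivity in matroids.
\emph{SIAM J. Discrete Math.}, 28(3):1402--1404, 2014. arXiv:1403.0997.

\bibitem{GGW07}
J.~Geelen, B.~Gerards, and G.~Whittle.
Excluding a planar graph from $\GF(q)$-representable matroids.
\emph{J. Combin. Theory Ser. B}, 97(6):971--998, 2007.

\bibitem{HZ14}
T.~Huynh and S.~H.~M. van Zwam.
Intertwining connectivities in representable matroids.
\emph{SIAM J. Discrete Math.}, 28(1):188--196, 2014.
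Statement numbers refer to the preprint arXiv:1304.6488.

\bibitem{LO21}
D.~Lee and S.~Oum.
Intertwining connectivities for vertex-minors and pivot-minors.
arXiv:2106.03414, 2021.

\bibitem{LC26}
Z.~Li and Z.~Chen.
Connectivity of matroids with breadth-critical tangles.
arXiv:2611.23686, 2026.

\bibitem{Oxl11}
J.~Oxley.
\emph{Matroid Theory}, second edition.
Oxford University Press, 2011.

\bibitem{Sei59}
A.~Seidenberg.
A simple proof of a theorem of Erd\H{o}s and Szekeres.
\emph{J. London Math. Soc.}, 34:352, 1959.

\bibitem{Tut65}
W.~T. Tutte.
Menger's theorem for matroids.
\emph{J. Res. Nat. Bur. Standards Sect. B}, 69B:49--53, 1965.

\end{thebibliography}

\end{document}
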